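\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\trace}{\mathrm{tr}\,}
\newcommand{\artanh}{\mathrm{artanh}\,}
\newcommand{\De}{\Delta_{\rm e}}

\begin{document}
\title{Gap distribution and Griffiths singularities of the transverse Sherrington-Kirkpatrick model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze rigorously the small-gap tail of the transverse Sherrington-Kirkpatrick model with coupling strength $J$ and field $\Gamma$. At fixed size the tail is not a power law, and we find its exact logarithmic asymptotics. A power law appears instead in the envelope of the distributions over all sizes. Its exponent is finite at every field and is asymptotic to $c_*\Gamma^2/J^2$ at large field, with an explicit constant $c_*\simeq2.215$. For large odd $n$, the averaged ground-state susceptibility of order $n$ has a sharp threshold at $\Gamma\sim J\sqrt{n/c_*}$, below which it diverges exponentially with the size. Griffiths singularities are thus present throughout the paramagnetic phase. The constant comes from an extremal inequality: among mean-field models whose coupling matrix has a given norm, the Curie-Weiss ferromagnet has the smallest gap on the exponential scale.
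\end{abstract}

\section{Introduction}
\label{intro}

Rare configurations of disorder can control the averaged response of a random magnet \cite{Griffiths,McCoy}. The effect is strongest in quantum systems at zero temperature. An ordered cluster is exponentially unlikely in its volume, its tunneling gap is exponentially small, and the two exponentials combine into a power-law distribution of gaps \cite{TH,RY,GBH}.

Whether this happens in an infinite-ranged spin glass has remained unclear. The transverse Sherrington-Kirkpatrick (SK) model has its transition at $\Gamma/J\simeq1.5$ \cite{MH,Young}. From diagonalization of up to 22 spins, Takahashi and Matsuda \cite{TM1,TM2} proposed that its gap distribution is a power law near the origin, so that different susceptibilities diverge at different fields. They explained this heuristically by clusters in imaginary time. Later work has pointed toward regular behavior. Series expansions agree with mean-field theory \cite{SY}. Simulations of up to about 125 spins at the critical field indicate an inverse gap of finite variance \cite{BAGP}. On the rigorous side, Manai and Warzel \cite{MW} bounded the linear susceptibility for $\Gamma>4J$, outside a set of samples of exponentially small probability.

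In this paper we control those exceptional samples. We show that the power law is false at every finite size, but that a Griffiths effect nevertheless exists at every field. We determine its exponent to leading order in $\Gamma/J$ and prove that the averaged susceptibilities diverge at infinitely many different fields. As in \cite{TM2}, the response is computed in the ground state of a finite sample, and the disorder average is taken before the thermodynamic limit.

Section \ref{finite} defines the model and finds the tail at fixed size (theorem \ref{t1}). Section \ref{large} bounds the gap of a large sample from both sides and proves the extremal inequality (theorem \ref{t2}). The Griffiths exponent is obtained in section \ref{griffiths} (theorem \ref{t3}) and the divergence points in section \ref{sus} (theorem \ref{t4}). Section \ref{conc} gives conclusions and open questions.

\section{Energy gap at finite size}
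\label{finite}

We first fix the notation and derive some bounds that hold for every sample.

\subsection{Model}

The Hamiltonian of $N\ge2$ spins is $-\sum_{i<j}J_{ij}\sigma_i^z\sigma_j^z-\Gamma\sum_i\sigma_i^x$, with independent centered Gaussian $J_{ij}$ of variance $J^2/N$. We measure energies in units of $\Gamma$ and put $g=J/\Gamma$, $A_{ij}=A_{ji}=J_{ij}/\Gamma$ and $A_{ii}=0$. On functions of $\sigma\in\{\pm1\}^N$,
\begin{equation}
H=-V-X,\qquad V(\sigma)=\tfrac12\,\sigma\cdot A\sigma,\qquad X=\sum_i\sigma_i^x .
\end{equation}
The eigenstates $\psi_l$, with energies $E_l$, are taken real and of definite parity under $\sigma\to-\sigma$. The ground state $\psi_0$ is unique, positive and even. We write $\Delta=E_1-E_0$, and $\De$ for the gap within the even sector. The function $D=-V-E_0$ is nonnegative, and $H-E_0=D-X$.

The disorder average is $[\,\cdot\,]$, and $[\,\cdot\,;\mathcal G]$ is its restriction to an event $\mathcal G$. Auxiliary averages at fixed $A$ are written $\Ex$. The Hamming distance is $d(\sigma,\sigma')$. For two probability distributions, $d(\nu,\nu')$ is the least mean Hamming distance over their couplings.

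Let $\lambda=\|A\|$ and $\lambda'$ be the two largest singular values of $A$, and let $\rho=(\lambda^2+\lambda'^2)^{1/2}$. Both $\lambda$ and $\rho$ are Lipschitz functions of the standardized couplings, with constant $g\sqrt{2/N}$. Moreover $[\lambda]\to2g$, so $[\rho]<3g$ for large $N$. Gaussian concentration (see \cite{AGZ} for these standard facts) gives, for $r\ge0$ and large $N$,
\begin{equation}
\Prob(\lambda\ge[\lambda]+r)\le e^{-Nr^2/4g^2},\qquad
\Prob(\rho\ge3g+r)\le e^{-Nr^2/4g^2}. \label{gauss}
\end{equation}
Since $N\trace A^2/2g^2$ is chi-squared with $N(N-1)/2$ degrees of freedom, we also have
\begin{equation}
\Prob(\trace A^2>2g^2N)\le e^{-{\rm const}\,N^2}. \label{frob}
\end{equation}

\subsection{Elementary bounds}

The gap is the minimum of $\mathcal E(f)/\Var f$, where the variance is taken under $\psi_0^2$ and
\begin{equation}
\mathcal E(f)=\langle f\psi_0,(H-E_0)f\psi_0\rangle
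=\sum_{\{\sigma,\sigma'\}:\,d=1}\psi_0(\sigma)\psi_0(\sigma')\{f(\sigma)-f(\sigma')\}^2 .
\end{equation}

For weak couplings we use the argument of Bauerschmidt and Bodineau \cite{BB}. Its spectral condition appears for transverse-field models in \cite{MW,Vuong}, and we claim no novelty for this step. Let $\lambda<1/2$ and $B=A+\lambda I$, so that $0\le B\le2\lambda$. Give a path $\omega=(\sigma(l))_{|l|\le L}$ the weight
\[
\prod_l e^{\tau X}(\sigma(l),\sigma(l+1))\prod_l e^{\tau\sigma(l)\cdot B\sigma(l)/2}.
\]
Set $y=U\omega+z$, where $U=\sqrt{\tau B}$ acts at each time and $z$ is standard Gaussian. Given $y$, the $N$ world lines are independent Ising chains in a field. Each is a Markov chain in which the conditional mean of a spin depends on the preceding spin with a slope between $0$ and $e^{-2\tau}$. Its covariances therefore lie between $0$ and $e^{-2\tau|l-l'|}$, and $\Cov(U\omega|y)\le q:=2\lambda\tau\coth\tau$. We take $\tau$ so small that $q<1$.

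The negative log-density of $y$ has Hessian $I-\Cov(U\omega|y)\ge1-q$. The Brascamp-Lieb inequality \cite{BL} then gives $\Var F(y)\le(1-q)^{-1}\Ex|\nabla F|^2$. For $F=\Ex(f|y)$ we have $|\nabla F|^2=|\Cov(f,U\omega|y)|^2\le q\Var(f|y)$. Hence, for $f=f(\sigma(0))$,
\[
(1-q)\Var f\le\Ex\Var(f|y)\le\sum_i\Ex\Var\big(f\,|\,\sigma_j(0),\,j\ne i\big).
\]
The last step tensorizes the variance over world lines and then conditions on less. As $L\to\infty$ and $\tau\to0$, the law of $\sigma(0)$ tends to $\psi_0^2$. The right side is then at most $\mathcal E(f)/2$, because $a^2b^2/(a^2+b^2)\le ab/2$. We obtain
\begin{equation}
\Delta\ge2(1-2\lambda). \label{weak}
\end{equation}

For general couplings we use the kernel $G_t=e^{-t(H-E_0)}$, whose entries are positive. Write a normalized eigenstate of energy $E>E_0$ as $\psi=b_+u_+-b_-u_-$. Here $b_\pm>0$, and $u_\pm$ are nonnegative unit vectors with disjoint supports. Since $\langle u_+,Hu_-\rangle\le0$, the eigenvalue equation gives $\langle u_\pm,Hu_\pm\rangle\le E$. The compression of $G_t$ to the span of $u_\pm$ has the eigenvector $(b_+,-b_-)$ with eigenvalue $e^{-t(E-E_0)}$. Its other eigenvalue is at most one, so its off-diagonal element is at most $b_+b_-(1-e^{-t(E-E_0)})$. Thus
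\begin{equation}
\langle u_\pm,Hu_\pm\rangle\le E,\qquad E-E_0\ge\frac2t\langle u_+,G_tu_-\rangle\quad(t>0). \label{nodal}
\end{equation}
From $D\le N(1+\lambda)$ and the entries of $e^{tX}$ we also have
\begin{equation}
G_t(\sigma,\sigma')\ge t^{d(\sigma,\sigma')}e^{-tN(1+\lambda)}. \label{kernel}
\end{equation}
The choice $t=1/(1+\lambda)$, together with $u_\pm\ge u_\pm^2$, yields
\begin{equation}
E-E_0\ge2e^{-N}\sum_{\sigma,\sigma'}\frac{u_+^2(\sigma)\,u_-^2(\sigma')}{(1+\lambda)^{d(\sigma,\sigma')}}\ \ge\ \{e(1+\lambda)\}^{-N}. \label{crude}
\end{equation}
In particular, every moment $[\Delta^{-s}]$ is finite at fixed $N$.

\subsection{Tail of the distribution}

We now sharpen (\ref{crude}) at fixed $N$. Suppose that the root mean square of the $A_{ij}$, $i<j$, is at most $w$, and let $w\to\infty$. We may assume $\Delta\le1$ and apply (\ref{nodal}) to $\psi_1$. Then $\langle u_\pm,Du_\pm\rangle\le2N$, so the sum of $u_\pm$ over $\{D\le R\}$ is at least $(1-2N/R)^{1/2}$. The Laplace transform of (\ref{nodal}) reads
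\[
\Delta\ge2z^2\langle u_+,(z+D-X)^{-1}u_-\rangle\qquad(z>0).
\]

Expand the resolvent in $X$. All terms are nonnegative, and we keep the $d!$ shortest paths between two configurations $\sigma,\sigma'\in\{D\le R\}$ at distance $d\ge1$. Averaged over these paths, the value of $D$ after $k$ flips is
\[
(1-k/d)D(\sigma)+(k/d)D(\sigma')+2\bar w\,k(d-k),
\]
where $\bar w$ is the mean of $A_{ij}\sigma_i\sigma_j$ over pairs of sites at which $\sigma$ and $\sigma'$ differ. We have $\bar w\le w_d$, with $w_N=w$ and $w_d=Nw$ for $d<N$. Jensen's inequality for the convex function $\prod_kx_k^{-1}$ gives
\[
\Delta\ge\frac{2z^2(1-2N/R)}{(z+R)^2}\,\min_{1\le d\le N}\ \frac{d!}{\prod_{k=1}^{d-1}\{z+R+2w_dk(d-k)\}} .
\]
Take $R=w^{1/3}$ and $z=w^{2/3}$. For large $w$ the minimum is at $d=N$, and
\begin{equation}
\Delta\ge(1+o(1))\,\frac{2N}{(N-1)!\,(2w)^{N-1}}. \label{fixed}
\end{equation}

Equality holds in (\ref{fixed}) when $w\le A_{ij}\le w+1$ for all $i<j$. In that case a configuration with $k$ reversed spins lies $2wk(N-k)+O(1)$ above the two uniform ones. Eliminating the nonuniform configurations gives $E+\max V=-f_0(E)\mp f_1(E)$ for the two lowest levels. The convergent expansion in $X$ gives $f_0'=O(w^{-2})$ and $f_1=(1+o(1))N!/\prod_{k=1}^{N-1}2wk(N-k)$. Hence $\Delta=(2+o(1))f_1$, as claimed.

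This box of couplings, and the event that the root mean square exceeds $w$, both have log-probability asymptotic to $-N^2(N-1)w^2/4g^2$. Solving (\ref{fixed}) for $w$, we arrive at the following result.

\begin{theorem}\label{t1}
For every $N\ge2$ and $g>0$, as $\epsilon\to0$,
\[
-\ln\Prob(\Delta\le\epsilon)\sim\frac{N^2(N-1)}{16g^2}\left(\frac{2N}{(N-1)!\,\epsilon}\right)^{2/(N-1)} .
\]
\end{theorem}

No finite system has a power-law tail. Any Griffiths singularity must therefore build up as $N$ grows.

\section{Energy gap at large size}
\label{large}

The Curie-Weiss ferromagnet $A_{ij}=\kappa/N$, with $\kappa>1$, has magnetization $m_\kappa$ and gap $e^{-Na(\kappa)+o(N)}$, where
\begin{equation}
m_\kappa=\sqrt{1-\kappa^{-2}},\qquad
a(\kappa)=\int_0^{m_\kappa}\ln\big(\kappa\sqrt{1-x^2}\big)\,dx=\artanh m_\kappa-m_\kappa . \label{action}
\end{equation}
This exponent is known from semiclassical calculations \cite{BS,Isakov}. We put $a(\kappa)=0$ for $\kappa\le1$. In this section we show that the exponent survives a random background, and that no mean-field sample of norm $\kappa$ has a larger one.

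\subsection{Rare ferromagnetic samples}

Let $\mathrm{arcosh}_+u=\mathrm{arcosh}\max(u,1)$ and define, for $\kappa>1$,
\begin{equation}
b_g(x)=\frac{\kappa(1-x^2)}2+\frac1{2\kappa}-g,\qquad
a_g(\kappa)=\int_0^{m_\kappa}\mathrm{arcosh}_+\frac{b_g(x)}{\sqrt{1-x^2}}\,dx .
\end{equation}
The difference $b_g(x)-\sqrt{1-x^2}=\frac\kappa2(\sqrt{1-x^2}-1/\kappa)^2-g$ decreases on $0\le x\le m_\kappa$. As $g\to0$, $a_g\to a$ uniformly on compact sets. Keeping only $x\le0.8$ in the integral, we also find
\begin{equation}
a_g(\kappa)\ge0.8\ln(0.08\kappa)\qquad\mbox{if }\kappa\ge\max(10g,2). \label{aglarge}
\end{equation}

\begin{lemma}\label{plant}
If $0<\alpha<a_g(\kappa)$, then $\Prob(\Delta\le e^{-N\alpha})\ge\exp\{-N\kappa^2/4g^2+o(N)\}$.
\end{lemma}

To prove this, write $A_{ij}=\kappa'/N+W_{ij}$ for $i\ne j$, with $\sum_{i<j}W_{ij}=0$ and $W_{ii}=0$. The variable $\kappa'$ is Gaussian with variance $2g^2/(N-1)$ and is independent of $W$. For any $g'>g$, the event
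\[
\kappa\le\kappa'\le\kappa+1/N,\qquad\|W\|\le2g'
\]
has the stated probability. On it, the product state of uniform magnetization $m_\kappa$ gives $E_0\le-N(\kappa+1/\kappa)/2+O(1)$. With $x=N^{-1}\sum_i\sigma_i$, it follows that $D(\sigma)\ge Nb_{g'}(x)-O(1)$.

We use an Agmon estimate \cite{Agmon}. For $g'$ close to $g$ we can choose $x_1<m_\kappa$ and a continuous $\phi\ge0$, vanishing beyond $x_1$, such that $\int_0^1\phi>\alpha$ and $\sqrt{1-x^2}\cosh\phi(x)<b_{g'}(x)$ for $0\le x\le x_1$. Put $f=\frac N2\int_{|x|}^1\phi$ and $u=e^f\psi_0$. The identity $\langle e^{2f}\psi_0,(D-X)\psi_0\rangle=0$ becomes
\[
\sum_\sigma Du^2=2\sum_{\{\sigma,\sigma'\}:\,d=1}\cosh\{f(\sigma)-f(\sigma')\}\,u(\sigma)u(\sigma').
\]
Let $u_k$ be the norm of $u$ on the layer with $k$ up spins, where $x=x_k$. By the Cauchy-Schwarz inequality, the sum of $u(\sigma)u(\sigma')$ between layers $k$ and $k+1$ is at most $\sqrt{(k+1)(N-k)}\,(u_k^2+u_{k+1}^2)/2$. Therefore
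\[
\sum_k\Big\{b_{g'}(x_k)-\sqrt{1-x_k^2}\cosh\phi(|x_k|)-o(1)\Big\}u_k^2\le0 .
\]
The bracket exceeds a positive constant for $|x_k|\le x_1$. Elsewhere it is bounded and $u=\psi_0$. Hence $\|u\|=O(1)$, and $\psi_0^2$ gives weight $O(e^{-N\int\phi})$ to $|x|\le2/N$. The trial function $\mathrm{sgn}\,x$ varies only within this set and has variance tending to one. It gives $\Delta=O(Ne^{-N\int\phi})$, which proves the lemma.

\subsection{Structure of low-energy states}

Let $p_m$ be the product distribution with mean $m\in[-1,1]^N$. The state $\sqrt{p_m}$ has energy
\[
e(m)=-\tfrac12m\cdot Am-\sum_i\sqrt{1-m_i^2}\ \ge E_0 .
\]
We work under the mean-field condition that $\trace A^2/N$ is small \cite{BaM}.

\begin{lemma}\label{mix}
For $0<\zeta<1$ there is $\delta>0$ such that the following holds for large $N$. Suppose $\trace A^2\le\delta N$, and let $u\ge0$ be a unit vector of energy at most $E_0+1$. Then $u^2=\Ex\nu$ for a random distribution $\nu$, with mean $m$, which with probability at least $1-\zeta$ satisfies
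\begin{equation}
e(m)\le E_0+\zeta N,\qquad d(\nu,p_m)\le\zeta N. \label{good}
\end{equation}
The construction commutes with $\sigma\to-\sigma$.
\end{lemma}

We call $\nu$ a component of $u$, and we call it good if (\ref{good}) holds. By concavity, $u\ge\Ex\sqrt\nu$ pointwise.

The proof uses a Gaussian observation, as in the classical decompositions of \cite{Eldan,EM}. Put $\theta=\zeta^3/2$ and $\delta=\theta^4$. Draw $\sigma$ from $u^2$, observe $y=\sqrt\theta\,\sigma+z$ with $z$ standard Gaussian, and let $\nu$ be the law of $\sigma$ given $y$. Comparison with the estimator $y/\sqrt\theta$ shows $\Ex\Cov_\nu\le\theta^{-1}I$, so
\[
\Ex\,\trace(A\,\Cov_\nu)\le\theta^{-1}\sqrt{N\trace A^2}\le\theta N .
\]
Let $\langle\cdot\rangle_\nu$ denote expectation in the state $\sqrt\nu$. The average of $V$ is unchanged by the observation, and a Gaussian integral gives $\Ex\langle\sigma_i^x\rangle_\nu=e^{-\theta/2}\langle u,\sigma_i^xu\rangle$. Thus $\Ex\langle H\rangle_\nu\le E_0+1+\theta N/2$. On the other hand,
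\[
\langle H\rangle_\nu=e(m)+Q-\tfrac12\trace(A\,\Cov_\nu),\qquad
Q=\sum_i\Big(\sqrt{1-m_i^2}-\langle\sigma_i^x\rangle_\nu\Big).
\]
Hence $\Ex\{e(m)-E_0+Q\}\le1+\theta N\le\zeta^3N$ for large $N$.

Let $Y_i$ be the mean of $\sigma_i$ under $\nu$ given all other spins. Then $\langle\sigma_i^x\rangle_\nu$ is the $\nu$-average of $(1-Y_i^2)^{1/2}$. This function has second derivative at most $-1$, so $Q\ge\frac12\sum_i\Var_\nu Y_i\ge0$.

Now couple $\nu$ to $p_m$ one spin at a time \cite{Marton}. At step $i$ the spins differ with probability $|Y_i'-m_i|/2$, where $Y_i'$ is the mean of $\sigma_i$ given the earlier spins. Since $\Var_\nu Y_i'\le\Var_\nu Y_i$, we get $d(\nu,p_m)\le\sqrt{NQ/2}$. By Markov's inequality, $e(m)-E_0+Q\le\zeta^2N$ with probability at least $1-\zeta$, and (\ref{good}) follows.

\subsection{Cost of tunneling}

To connect components we use an entropic cost of the kind familiar from the Schr\"odinger problem \cite{Leonard},
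\begin{equation}
C_t(\nu,\nu')=\min_\pi\sum_{\sigma,\sigma'}\pi(\sigma,\sigma')\ln\frac{\pi(\sigma,\sigma')}{\sqrt{\nu(\sigma)}\,G_t(\sigma,\sigma')\sqrt{\nu'(\sigma')}},
\end{equation}
where $\pi$ runs over the couplings of $\nu$ and $\nu'$. It is symmetric and satisfies
\begin{equation}
\langle\sqrt\nu,G_t\sqrt{\nu'}\rangle\ge e^{-C_t(\nu,\nu')},\qquad
C_{t+t'}(\nu,\nu'')\le C_t(\nu,\nu')+C_{t'}(\nu',\nu''). \label{cost}
\end{equation}
The first relation is Jensen's inequality. For the second, join two optimal couplings into $\pi(\sigma,\sigma')\pi'(\sigma',\sigma'')/\nu'(\sigma')$ and apply the log-sum inequality to the sum over $\sigma'$. Also, $\pi\le\sqrt{\nu\nu'}$ and (\ref{kernel}) show that nearby distributions are cheap to connect:
\begin{equation}
C_t(\nu,\nu')\le Nt\{1+\lambda+\ln(1/t)\}\qquad\mbox{if }d(\nu,\nu')\le tN,\ t\le1. \label{near}
\end{equation}

For a smooth path $x(\tau)\in(-1,1)^N$ we claim that
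\begin{equation}
C_T(p_{x(0)},p_{x(T)})\le\int_0^T\Big\{\sum_i\ell(x_i,\dot x_i)-\tfrac12x\cdot Ax-E_0\Big\}d\tau, \label{path}
\end{equation}
where
\[
\ell(x,v)=\max_\phi\Big\{\tfrac12\phi v-\sqrt{1-x^2}\cosh\phi\Big\}.
\]
The maximum is at $\sinh\phi=v/(2\sqrt{1-x^2})$.

To see (\ref{path}), consider a step of length $\epsilon$ at fixed $N$ and $A$. Couple the spins independently, giving the transitions $-\to+$ and $+\to-$ joint probabilities $\epsilon j_\pm+O(\epsilon^2)$, where $j_\pm=\frac12\sqrt{1-x^2}\,e^{\pm\phi}$. This matches the marginals because $j_+-j_-=v/2$. Use $G_\epsilon(\sigma,\sigma)\ge e^{-\epsilon D(\sigma)}$ on the diagonal. Off the diagonal, where the total probability is $O(\epsilon)$, use (\ref{kernel}). Up to $O(\epsilon^2)$, the cost is then at most $\epsilon(-\frac12x\cdot Ax-E_0)$ plus a sum of one-spin terms. For each spin, the two flips contribute $\epsilon\phi(j_+-j_-)$ and the two diagonal entries contribute $-\epsilon(j_++j_-)$. Their sum is $\epsilon\ell$. Adding the steps by (\ref{cost}) and letting $\epsilon\to0$ proves the claim.

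\subsection{Extremality of the ferromagnet}

Suppose $\lambda\le\kappa$ with $\kappa>1$. We reach an arbitrary magnetization $m$ from zero along the time profile of the Curie-Weiss instanton,
\[
x(\tau)=t(\tau)\,m,\qquad t(\tau)=\tanh\omega\tau,\qquad\omega=\sqrt{\kappa^2-1}.
\]
Since $m\cdot Am\le\kappa|m|^2$, the integrand of (\ref{path}) is at most $e(m)-E_0+\sum_iL(m_i,\tau)$, where
\[
L(\mu,\tau)=\ell(t\mu,\dot t\mu)+\sqrt{1-\mu^2}+\tfrac12\kappa(1-t^2)\mu^2 .
\]
The problem is thereby reduced to one spin. The inequality we need is
\begin{equation}
I(\mu):=\int_0^\infty L(\mu,\tau)\,d\tau\le\tfrac12a(\kappa)\qquad\mbox{for all }|\mu|<1. \label{one}
\end{equation}

By symmetry we take $0<\mu<1$. Write $q=\sqrt{1-t^2\mu^2}$ and $q_1=\sqrt{1-\mu^2}$, so that $\sinh\phi=\mu\omega(1-t^2)/(2q)$. In the variable $t$ the integrand is $L/\{\omega(1-t^2)\}$. It is smooth up to $t=1$, because $L$ vanishes there. Differentiation gives
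\begin{equation}
\omega I'(\mu)=\int_0^1\Big\{\frac{\omega\phi}2+\mu\sqrt{1+\omega^2}+\frac{\mu}{1-t^2}\Big(\frac{t^2\cosh\phi}{q}-\frac1{q_1}\Big)\Big\}dt . \label{deriv}
\end{equation}
At fixed $\mu$ and $t$, this integrand increases with $\omega$. At $\omega=\mu/q_1$ we have $\kappa=1/q_1$ and $e^\phi=q/q_1$, and the integrand equals
\[
\frac\omega2\Big(\phi-\frac{t^2\mu^2}{q^2}\Big)=\frac\omega2\,\frac{d}{dt}(t\phi).
\]
Its integral is zero, since $\phi=0$ at $t=1$. Thus $I'(\mu)$ has the sign of $\omega-\mu/q_1$, which is the sign of $m_\kappa-\mu$. The maximum of $I$ is therefore at $\mu=m_\kappa$. There the terms of $L$ other than $\phi\dot t\mu/2$ cancel and $\phi=\ln(\kappa q)$. By (\ref{action}), $I(m_\kappa)=a(\kappa)/2$, and (\ref{one}) is proved.

Setting $\phi=0$ in $\ell$ shows $L\ge q_1-q\ge-1/\cosh\omega\tau$. Hence $\int_0^TL\,d\tau\le a(\kappa)/2+2e^{-\omega T}/\omega$, and by continuity this also holds at $|\mu|=1$.

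We can now bound the gap. Assume $\Delta\le1$. By (\ref{nodal}), lemma \ref{mix} applies to both parts $u_\pm$ of $\psi_1$. Let $\nu$ and $\nu'$ be good components of $u_+$ and $u_-$, with means $m$ and $m'$. Take $T=\zeta^{-1/2}$, with $\zeta<1/2$ so small that $1-t(T)\le\zeta$, and follow the chain
\[
\nu\ \to\ p_{t(T)m}\ \to\ p_0\ \to\ p_{t(T)m'}\ \to\ \nu'.
\]
We use (\ref{near}) with time $2\zeta$ for the outer steps and (\ref{path}) for the inner ones. The total cost per spin is at most
\[
a(\kappa)+4e^{-\omega T}/\omega+2\zeta T+4\zeta\{1+\kappa-\ln(2\zeta)\},
\]
which tends to $a(\kappa)$ as $\zeta\to0$. Insert $u_\pm\ge\Ex\sqrt\nu$ and (\ref{cost}) into (\ref{nodal}), keeping only good pairs. The resulting prefactor $(1-\zeta)^2/(T+2\zeta)$ does not depend on $N$. The case $\kappa\le1$ follows by taking $\kappa$ slightly above one. This proves the extremal inequality.

\begin{theorem}\label{t2}
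For all $\kappa,\eta>0$ there are $\delta>0$ and $N_0$ with the following property. For $N\ge N_0$, every real symmetric $A$ with zero diagonal, $\|A\|\le\kappa$ and $\trace A^2\le\delta N$ has
\[
\Delta\ge\exp\{-N(a(\kappa)+\eta)\}.
\]
\end{theorem}

No assumption is made on the signs of the couplings or on the number of competing minima.

\section{Quantum Griffiths singularity}
\label{griffiths}

Lemma \ref{plant} and theorem \ref{t2} set the cost $\kappa^2/4g^2$ of a large eigenvalue against the tunneling exponent $a(\kappa)$. The best ratio is governed by
\begin{equation}
c_*=\min_{\kappa>1}\frac{\kappa^2}{4a(\kappa)}=\frac1{2m_*(1-m_*^2)}\simeq2.215,\qquad m_*=\tanh\tfrac32m_*\simeq0.8586 .
\end{equation}
The second expression follows because the derivative of $(1-m^2)(\artanh m-m)$ is $m(3m-2\artanh m)$. The function
\[
\Phi(c)=\max_{\kappa\ge1/4}\{ca(\kappa)-\kappa^2/4\}\ \ge-1/64
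\]
is nondecreasing, negative for $c<c_*$ and positive for $c>c_*$.

\subsection{Moments of the inverse gap}

Fix $c_1>0$ and write $s=c/g^2$ with $0<c\le c_1$. Apply (\ref{crude}) and (\ref{gauss}) on unit intervals of $\rho$. For $g\le1$, a large integer $K=K(c_1)$ and large $N$,
\begin{equation}
[\Delta^{-s};\rho>K]\le\sum_{r\ge K}\exp\Big\{\frac N{g^2}\Big(c_1+c_1\ln(2+r)-\frac{(r-3)^2}4\Big)\Big\}\le e^{-N/g^2}. \label{far}
\end{equation}

Next fix $\eta>0$ and $0\le\beta\le1$, and divide $1/4<\lambda\le K$ into finitely many short intervals $\kappa_{l-1}<\lambda\le\kappa_l$. For small $g$, theorem \ref{t2} applies on each of them whenever $\trace A^2\le2g^2N$. Samples violating this condition contribute $e^{O(N)-{\rm const}\,N^2}$, by (\ref{frob}) and (\ref{crude}). If also $\lambda'\ge\beta$, then $\rho^2\ge\kappa_{l-1}^2+\beta^2$. The $l$th interval thus contributes at most
\[
\exp\Big\{\frac N{g^2}\Big(ca(\kappa_l)+\frac\eta2-\frac14\Big(\sqrt{\kappa_{l-1}^2+\beta^2}-3g\Big)^2\Big)\Big\}.
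\]
For a fine division, small $g$ and large $N$, we conclude that
\begin{equation}
[\Delta^{-s};\lambda>1/4,\ \lambda'\ge\beta]\le\exp\Big\{\frac N{g^2}\Big(\Phi(c)-\frac{\beta^2}4+\eta\Big)\Big\}. \label{up}
\end{equation}
Conversely, for $c>c_*$, lemma \ref{plant} at the maximizing $\kappa$ gives
\begin{equation}
[\Delta^{-s}]\ge\exp\Big\{\frac N{g^2}(\Phi(c)-\eta)\Big\} \label{low}
\end{equation}
for small $g$ and large $N$. The maximizer stays bounded. In both estimates the required smallness of $g$ is therefore uniform in $c\le c_1$.

\subsection{Power-law envelope}

We introduce the two exponents
\[
s_-=\sup\Big\{s\ge0:\ \sup_N[\Delta^{-s}]<\infty\Big\},\qquad
s_+=\inf_{\kappa>1}\frac{\kappa^2}{4g^2a_g(\kappa)} .
\]

\begin{theorem}\label{t3}
(i) At every field, $s_-\le s_+<\infty$, and $[\Delta^{-s}]$ grows exponentially in $N$ for $s>s_+$. As $\epsilon\to0$,
\[
\epsilon^{s_++o(1)}\le\sup_N\Prob(\Delta\le\epsilon)\le\epsilon^{s_--o(1)} .
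\]
(ii) We have $s_->0$ for $\Gamma>4J$, and $s_+\to0$ as $\Gamma/J\to0$.

\noindent(iii) Both $s_-$ and $s_+$ are asymptotic to $c_*\Gamma^2/J^2$ as $\Gamma/J\to\infty$.

\noindent(iv) For every $\kappa>1$, with either the upper or the lower limit in $N$,
\[
\lim_{g\to0}\lim_{N\to\infty}\frac{g^2}N\ln\Prob\big(\Delta\le e^{-Na(\kappa)}\big)=-\frac{\kappa^2}4 .
\]
\end{theorem}

For (i), $s_+$ is finite by (\ref{aglarge}), and the growth of the moments follows from lemma \ref{plant}. The same lemma with $N=\lceil\alpha^{-1}\ln(1/\epsilon)\rceil$ gives the lower bound on the envelope. The upper bound is Markov's inequality.

For (ii), choose $2g<r<1/2$. On $\lambda\le r$ the gap is bounded below by (\ref{weak}). On the complement, (\ref{crude}) gives
\[
[\Delta^{-s};\lambda>r]\le\Prob(\lambda>r)^{1/2}\,[e^{2Ns(1+\lambda)}]^{1/2}.
\]
By Gaussian concentration, the first factor decays exponentially in $N$ and the second is $e^{O(sN)}$ for $s\le1$. So $s_->0$. The second assertion is (\ref{aglarge}) with $\kappa=10g$.

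For (iii), take $c<c_*$. Since $\Delta\ge1$ on $\lambda\le1/4$, estimate (\ref{up}) with $\beta=0$ gives $\limsup_N[\Delta^{-c/g^2}]\le1$ for small $g$. The moment is finite at each $N$, so $s_-\ge c/g^2$. The bound $\limsup g^2s_+\le c_*$ follows from $a_g\to a$.

For (iv), the lower bound is lemma \ref{plant} with a slightly larger $\kappa$. For the upper bound take $\kappa''<\kappa$. For small $g$, theorem \ref{t2} shows that the event requires $\lambda>\kappa''$ or $\trace A^2>2g^2N$. Then (\ref{gauss}) and (\ref{frob}) complete the proof.

\section{Susceptibility}
\label{sus}

A small gap does not by itself make an averaged nonlinear susceptibility large. The matrix elements may be small, and samples may contribute with opposite signs. In this section we exclude both possibilities.

\subsection{Spectral representation}

We perturb $H$ to $H-hS$ and expand the ground-state expectation as
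\[
\langle S\rangle=\chi_1h-\chi_3h^3+\chi_5h^5-\cdots .
\]
The choice $S=\sigma_1^z$ defines the local susceptibilities. The choice $S=\sum_i\sigma_i^z$, followed by division by $N$, defines the uniform ones. The uniform $\chi_1$ and $\chi_3$ are the linear and nonlinear susceptibilities of \cite{TM2}, before averaging.

Let $n=2k-1$ and write $y=E_0-E_0(h)=\sum_k(-1)^{k-1}y_kh^{2k}$, so that $\chi_n=2ky_k$ up to the factor $N$. In Rayleigh-Schr\"odinger theory \cite{Kato}, $y_k$ is a fixed finite combination of terms. Each contains $2k$ factors $S$ and $n$ reduced resolvents $\sum_{l>0}|\psi_l\rangle\langle\psi_l|/(E_l-E_0)$. Hence
\begin{equation}
|y_k|\le M_k\|S\|^{2k}\Delta^{-n}, \label{RS}
\end{equation}
with $M_k$ depending only on $k$.

Split each resolvent into its odd and even parts. After enlarging $M_k$, the terms containing an even part are together at most $M_kN^{2k}\Delta^{1-n}/\De$ in absolute value. The remaining terms form the series for the compression to $\psi_0$ and the odd sector. Since $S$ is odd, the eigenvalue equation of that problem is
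\[
y=h^2F(y),\qquad F(y)=\sum_{\psi_l\ {\rm odd}}\frac{\langle\psi_0,S\psi_l\rangle^2}{E_l-E_0+y}.
\]
By Lagrange inversion, its contribution to $y_k$ is $1/k$ times the coefficient of $y^{k-1}$ in $F(-y)^k$. All terms of this coefficient are nonnegative. If $\psi_1$ is odd, we keep only $l=1$ and obtain
\begin{equation}
y_k\ge\Delta^{-n}\big\{\langle\psi_0,S\psi_1\rangle^{2k}-M_kN^{2k}\Delta/\De\big\}. \label{sign}
\end{equation}

Put $\mu_i=\langle\psi_0,\sigma_i^z\psi_1\rangle$. For fixed $\gamma>0$, we call a sample two-level if
\begin{equation}
\Delta\le e^{-\gamma N}\De,\qquad\sum_i\mu_i^2\ge1. \label{two}
\end{equation}
The first condition forces $\psi_1$ to be odd. Site permutations and gauge transformations $A_{ij}\to\xi_i\xi_jA_{ij}$, $\xi_i=\pm1$, preserve the law of $A$ and the spectrum in each parity sector. Averaged over this group, $\langle\psi_0,S\psi_1\rangle^2$ is at least $N^{-1}\sum_i\mu_i^2$ for either choice of $S$.

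Let $\mathcal G$ be an invariant event consisting of two-level samples. Jensen's inequality, (\ref{RS}) and (\ref{sign}) give, for large $N$,
\begin{equation}
[y_k]\ge\tfrac12N^{-k}[\Delta^{-n};\mathcal G]-M_kN^{2k}[\Delta^{-n};\mathcal G^{\rm c}]. \label{avg}
\end{equation}

\subsection{Separation from higher levels}

\begin{lemma}\label{level}
For large $N$, condition (\ref{two}) holds in each of the following cases.

\noindent(a) $\Delta\le e^{-2N}(1+\lambda)^{-3N/4}$. Here $\gamma=1$.

\noindent(b) $\lambda\le K$, $\lambda'\le\beta$ and $\Delta\le e^{-N\alpha}$, where $K,\alpha>0$ are given and $\beta=\beta(K,\alpha)>0$ is small enough. Here $\gamma=\alpha/2$.
\end{lemma}

It suffices to prove the first part of (\ref{two}) and the bound $|\bar m|^2\ge{\rm const}\,N$, where $\bar m$ is the mean of $\sigma$ under $u_+^2$ for the state $\psi_1$. Indeed, $\psi_1$ is then odd, so $u_-(\sigma)=u_+(-\sigma)$ and $\bar m_i=\langle|\psi_1|,\sigma_i^z\psi_1\rangle$. The even state $|\psi_1|$ has energy at most $E_1$, which implies $\||\psi_1|-\psi_0\|^2\le2\Delta/\De$. Hence every $\mu_i-\bar m_i$ is exponentially small.

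Consider case (a). For an even excited state both $u_\pm$ are even, so pairs with $d\le N/2$ carry at least half of the weight $u_+^2u_-^2$. By (\ref{crude}),
\[
\De\ge e^{-N}(1+\lambda)^{-N/2}\ge e^N\Delta .
\]
For $\psi_1$, the same inequality shows that pairs with $d\le3N/4$ have weight at most $e^{-N}$. Two independent draws $\sigma,\tilde\sigma$ from $u_+^2$ therefore satisfy $d(\sigma,-\tilde\sigma)>3N/4$, that is $\sigma\cdot\tilde\sigma>N/2$, with probability at least $1-e^{-N}$. Thus $|\bar m|^2=\Ex\,\sigma\cdot\tilde\sigma\ge N/3$.

In case (b), choose $\zeta>0$ so small that $r=4\zeta^{1/4}$ and $t=2\zeta+4r$ satisfy
\[
t<1,\qquad t\{1+K+\ln(1/t)\}\le\alpha/4 .
\]
Since $\trace A^2\le K^2+\beta^2N$, lemma \ref{mix} applies when $\beta\le\zeta$ is small enough. We first show that there is a vector $m^0$ such that the mean of every good component satisfies
\begin{equation}
\min_\pm|m\mp m^0|\le r\sqrt N. \label{wells}
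\end{equation}

Let $\tilde e$ be $e$ with $A$ replaced by its leading part $\pm\lambda vv^{\rm T}$. We have $|e-\tilde e|\le\beta N/2$, so a good mean obeys $\tilde e(m)\le\min\tilde e+2\zeta N$. For the negative sign, $\tilde e(m)\ge\tilde e(0)+|m|^2/2$, and (\ref{wells}) holds with $m^0=0$.

For the positive sign, make all $v_i\ge0$ by a gauge transformation, and choose the sign of $m$ so that $v\cdot m\ge0$. Write $m=m^+-m^-$ for its positive and negative parts. Then $\tilde e(m)\ge\tilde e(m^+)+|m^-|^2/2$, so $|m^-|^2\le4\zeta N$. On nonnegative vectors, in the variables $z_i=m_i^2$,
\[
\tilde e=-\frac\lambda2\sum_{i,j}v_iv_j\sqrt{z_iz_j}-\sum_i\sqrt{1-z_i}.
\]
The first term is convex and the second has Hessian at least $1/4$. There is thus a unique minimizer $z^0$, and $z_i=(m_i^+)^2$ satisfies $|z-z^0|^2\le16\zeta N$. With $m_i^0=\sqrt{z_i^0}$ we get $|m^+-m^0|^2\le\sum_i|z_i-z_i^0|\le4\sqrt\zeta N$. This proves (\ref{wells}).

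Now take an eigenstate with $0<E-E_0\le1$, and draw components of $u_+$ and $u_-$ independently. Call the pair close if both are good and their means differ by at most $8r\sqrt N$. A close pair has $d(\nu,\nu')\le tN$. If the pair is close with probability at least $\zeta$, then (\ref{nodal}), (\ref{cost}) and (\ref{near}) give
\begin{equation}
E-E_0\ge2\zeta e^{-N\alpha/4}\ge e^{-N\alpha/2}. \label{close}
\end{equation}

For an even state, the law of each component is symmetric under reversal. By (\ref{wells}), the pair is then close with probability at least $(1-\zeta)^2/2\ge\zeta$. So $\De\ge e^{-N\alpha/2}$, which is the first part of (\ref{two}).

For the odd state $\psi_1$, inequality (\ref{close}) is false, so the pair is close with probability below $\zeta$. Let $m,\tilde m$ be the means of two independent components of $u_+$. With probability at least $1-3\zeta$, both are good and $|m+\tilde m|>8r\sqrt N$. Then (\ref{wells}) forces $|m-\tilde m|\le2r\sqrt N$, and $m\cdot\tilde m\ge15r^2N$. It follows that
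\[
|\bar m|^2=\Ex\,m\cdot\tilde m\ge\{15r^2(1-3\zeta)-3\zeta\}N\ge r^2N,
\]
and the lemma is proved.

\subsection{Divergence points}

\begin{theorem}\label{t4}
For every odd $n$ there are fields $0<\Gamma_n^-\le\Gamma_n^+<\infty$ with the following properties. For all $0<\Gamma<\Gamma_n^-$, the local and the uniform $[\chi_n]$ tend to $+\infty$ exponentially in $N$. For all $\Gamma>\Gamma_n^+$, the local $[|\chi_n|]$ is bounded in $N$ and the uniform one is $O(N^n)$. Moreover,
\[
\lim_{n\to\infty}\frac{\Gamma_n^\pm}{J\sqrt n}=\frac1{\sqrt{c_*}}\simeq0.672 .
\]
\end{theorem}

Put $c=ng^2$. By (\ref{RS}), the upper bounds hold whenever $n<s_-$. Theorem \ref{t3}(iii) then gives a finite $\Gamma_n^+$ with $\limsup\Gamma_n^+/(J\sqrt n)\le c_*^{-1/2}$. For the divergence we use (\ref{avg}). We must show that $[\Delta^{-n}]$ grows exponentially and that $[\Delta^{-n};\mathcal G^{\rm c}]$ is exponentially smaller.

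First let $c$ be large and $n$ arbitrary, and let $\mathcal G$ be the event of lemma \ref{level}(a). Below, $M$ denotes absolute constants. By (\ref{gauss}), $[\lambda^p]^{1/p}\le3g+Mg\sqrt{p/N}$. We take $p=3Nn/4$ and use $g\le\sqrt c$ to get
\[
[\Delta^{-n};\mathcal G^{\rm c}]\le e^{2Nn}[(1+\lambda)^p]\le\exp\{Nn(\tfrac38\ln c+M)\}.
\]
Lemma \ref{plant} and (\ref{aglarge}), with $\kappa=10\sqrt c$, give for large $N$
\[
[\Delta^{-n}]\ge\exp\{Nn(\tfrac25\ln c-M)\}.
\]
Since $2/5>3/8$, there is an absolute constant $c_1$ such that the divergence holds for all odd $n$ and all $c\ge c_1$. In particular $\Gamma_n^->0$.

It remains to treat $c_0\le c\le c_1$, for any fixed $c_0>c_*$ and large $n$. In this range $g$ is uniformly small. Take $K$ from (\ref{far}) and $\alpha=\Phi(c_0)/(2c_1)$, and let $\mathcal G$ be the event of lemma \ref{level}(b). A sample outside $\mathcal G$ has $\lambda>K$, or $\Delta>e^{-N\alpha}$, or both $\lambda'>\beta$ and $\lambda>1/4$; the last restriction comes from (\ref{weak}). Hence (\ref{far}) and (\ref{up}) yield
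\[
[\Delta^{-n};\mathcal G^{\rm c}]\le e^{-N/g^2}+e^{N\Phi(c)/2g^2}+e^{N\{\Phi(c)-\beta^2/4+\eta\}/g^2}.
\]
For $\eta<\min\{\beta^2/8,\Phi(c_0)/2\}$, this is exponentially smaller than the growing lower bound (\ref{low}). So $\liminf\Gamma_n^-/(J\sqrt n)\ge c_0^{-1/2}$, which completes the proof.

We finally consider the spin-glass susceptibility in its usual form $\chi_{\rm sg}=N^{-1}\trace\hat\chi^2$, where $\hat\chi_{ij}=\partial\langle\sigma_i^z\rangle/\partial h_j$ is a positive matrix. The spectral representation gives $\hat\chi_{ii}\le2/\Delta$. Together with $\mathcal E(v\cdot\sigma)\le2|v|^2$, it also gives $\|\hat\chi\|\le4/\Delta^2$. Thus
\[
[\hat\chi_{11}]^2\le[\chi_{\rm sg}]\le8[\Delta^{-3}].
\]
The average $[\chi_{\rm sg}]$ diverges exponentially for $\Gamma<\Gamma_1^-$ and is bounded whenever $s_->3$.

\section{Conclusions}
\label{conc}

We have shown that the transverse SK model has Griffiths singularities in its averaged ground-state response. At every field, including the region $\Gamma>4J$ where replica order is known to be absent \cite{MW}, all susceptibilities of sufficiently high order diverge. The divergence points grow as $J\sqrt{n/c_*}$, so infinitely many of them are distinct.

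This confirms the proposal of Takahashi and Matsuda that different susceptibilities diverge at different fields, and it changes the explanation. The power law belongs to the envelope over sizes and not to any single size. At large field it is produced by samples with one unfrustrated component extending over all spins, so that the whole sample plays the part of the rare cluster. Such samples are exponentially rare, and by (\ref{weak}) a typical sample has a gap of order one for $\Gamma>4J$. There is therefore no conflict with mean-field calculations, in which the thermodynamic limit is taken first.

Our constants are sharp only for large field or high order. We have not proved that $s_-=s_+$ at a fixed field. Nor have we shown that the particular thresholds of $\chi_1$, $\chi_{\rm sg}$ and $\chi_3$ are distinct, or located them relative to the transition at $\Gamma/J\simeq1.5$. These questions require the tunneling exponent in a random background that is not weak.

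\end{document}
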